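# Multiple Description Coding Without Excess Rate for Any Number of Descriptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A memoryless source is encoded into $L$ descriptions, and each subset of the descriptions must meet its own distortion constraint. We give a single-letter characterization of the rate-distortion region when there is no excess total rate. It holds for every $L$, every finite source and all bounded distortion measures, and thus extends Ahlswede's two-description theorem. An exponential strong converse is also proved. Explicit solutions are obtained for binary and vector Gaussian sources.

## I. Introduction

Data are often spread over several links, any of which may fail without the knowledge of the transmitter. The multiple description problem asks how well the source can be reproduced from the links that survive. Early work concerned two links. Witsenhausen [1] and Wolf, Wyner and Ziv [2] gave bounds for the binary source, Ozarow [3] solved the quadratic Gaussian case, and El Gamal and Cover [4] found a general achievable region.

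The case of no excess rate, in which the total rate is the same as for a system that never fails, received particular attention. Berger and Zhang [5] showed that the smallest side distortion for a losslessly reproduced binary symmetric source is then $(\sqrt2-1)/2$. Ahlswede [6] proved in 1985 that the El Gamal–Cover region is tight in this case for every discrete source. With excess rate it is not tight [7], and Brolin, Chen and Liu [8] recently showed that the larger Zhang–Berger region is not tight either.

Much less is known for three or more descriptions. Venkataramani, Kramer and Goyal [9] gave a general achievable region. Further gains were obtained by binning [10], erasure coding [11], message sharing [12] and coset codes [13]. The matching converses concern particular sources and particular families of decoders. They include Gaussian sources with individual and central decoders [14], [15], tree-structured constraints [16], certain symmetric constraints [17], and the erasure distortion measure [18]. To our knowledge, no counterpart of Ahlswede's theorem has been available, even for three descriptions.

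We establish such a theorem for all $L$. Our proof resembles the converse of Chen and Berger for robust distributed source coding [19, Appendix II], which builds on [3]. That argument charges the sum rate for the mutual information between the encoder outputs. It then exposes this dependence by adjoining to the probability space a random sequence that the code never uses. We adjoin an array of copies of the descriptions themselves.

The copying operation is that of Zhang and Yeung [20]. Arrays of copies are the basis of the inflation method in causal inference [21], and the use of array indices as independent hidden variables comes from Navascués and Wolfe [22]. The new step is an entropy estimate showing that these indices satisfy all $2^L-1$ rate constraints at once.

## II. System Model and Problem Formulation

Let $\{X(t)\}_{t=1}^\infty$ be i.i.d. with distribution $P$ on a finite alphabet $\mathcal X$, and let $\mathcal L=\{1,\dots,L\}$. Each nonempty $S\subseteq\mathcal L$ has a finite reproduction alphabet $\hat{\mathcal X}_S$ and a distortion measure $d_S:\mathcal X\times\hat{\mathcal X}_S\to[0,d_{\max}]$.

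We write $\mathbf R=(R_i)$, $\mathbf D=(D_S)$, $R(S)=\sum_{i\in S}R_i$, $U_S=(U_i)_{i\in S}$ and $U=U_{\mathcal L}$. A number added to a vector is added to every coordinate. Logarithms are natural.

**Definition 1.** A code of length $n$ consists of maps

$$f_{E,i}:\mathcal X^n\to\mathcal C_i,\qquad f_{D,S}:\prod_{i\in S}\mathcal C_i\to\hat{\mathcal X}_S^n .$$

Let $M_i=f_{E,i}(X^n)$ and $\hat X_S^n=f_{D,S}(M_S)$. The pair $(\mathbf R,\mathbf D)$ is achievable if, for every $\eta>0$ and all large $n$, some code satisfies

$$\log|\mathcal C_i|\le n(R_i+\eta),\qquad \frac1n\sum_{t=1}^n\mathbb E\,d_S(X(t),\hat X_S(t))\le D_S+\eta$$

for all $i$ and $S$. The set of achievable pairs is denoted by $\mathcal Q$.

**Definition 2.** The joint rate-distortion function is

$$R^*(\mathbf D)=\min\bigl\{I\bigl(X;(\hat X_S)_S\bigr):\ \mathbb E\,d_S(X,\hat X_S)\le D_S\text{ for all }S\bigr\},$$

with $\min\emptyset=\infty$. The excess rate of $(\mathbf R,\mathbf D)$ is $R(\mathcal L)-R^*(\mathbf D)$.

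The function $R^*$ is nonincreasing. Since the test channels form a compact set,

$$R^*(\mathbf D+\eta)\to R^*(\mathbf D)\quad\text{as }\eta\downarrow0. \tag{1}$$

Remark:

1. The usual no-excess-rate condition sets $R(\mathcal L)$ equal to the rate-distortion function of the central decoder alone. It implies $R(\mathcal L)\le R^*(\mathbf D)$, which is the weaker hypothesis used here.
2. A decoder is removed by taking $d_S\equiv0$. The model therefore contains the Gray–Wyner network [23] and its extensions to many receivers. Zero excess rate is known there as the Pangloss plane.
3. If the encoder sees only a noisy version $Y$ of $X$, the expected distortions are those of the source $Y$ under the measures $\mathbb E[d_S(X,\hat x)\mid Y=y]$. The characterization of $\mathcal Q$ therefore applies to that case too.

Section III explains by an example why three descriptions differ from two. Section IV contains the general theorems. Sections V and VI treat the binary and Gaussian cases, and Section VII concludes. The longer proofs are in the appendices.

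## III. Motivations and Examples

Suppose a binary symmetric source is sent over three links of $1/3$ bit each. It must be recovered with vanishing error frequency when all three links work. Let $D$ be the error frequency when one link fails.

Sending a third of the symbols over each link gives $D=1/6$. A better scheme writes $X=U_1U_2U_3$, where the $U_i$ are independent bits with $\Pr(U_i=1)=2^{-1/3}$. Each link carries one codeword, and the decoder multiplies those it receives. This gives

$$D=(2^{1/3}-1)/2\approx0.130 .$$

The rate-distortion bound for two links gives only $D\ge0.061$.

Without excess rate, any good code satisfies $\sum_iH(M_i)-H(M_1,M_2,M_3)=o(n)$. This does not allow us to treat the $M_i$ as independent auxiliary variables. A divergence of $o(n)$ from a product distribution is compatible with a variational distance close to one.

For two descriptions, the wringing method [6] overcomes this by making the two side reconstruction letters nearly independent after a small amount of conditioning. In the example, however, every two of the sets $\{1,2\},\{1,3\},\{2,3\}$ overlap, so no two of the reconstructions need be independent. What must be shown is that they can be generated from three independent hidden variables.

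To produce such variables we make $k$ copies of each description. We do so in such a way that any selection of one copy of each description looks like an output of the encoder. The array of copies serves as the time-sharing variable. The indices of the selected copies, which are exactly independent, serve as the auxiliary variables.

## IV. Main Theorems

### A. An Achievable Rate-Distortion Region

Let $\mathcal Q_{in}$ be the set of $(\mathbf R,\mathbf D)$ for which there are finite-valued random variables $(V,U_1,\dots,U_L)$, jointly distributed with $X\sim P$, with the following properties:

- (i) $V$ is independent of $X$, and $U_1,\dots,U_L$ are mutually independent given $V$.
- (ii) $R(S)\ge I(X;U_S\mid V)$ for every nonempty $S$.
- (iii) There are functions $f_S$ with $\mathbb E\,d_S(X,f_S(U_S,V))\le D_S$ for every nonempty $S$.

Define $N_j=|\mathcal X|N_1\cdots N_{j-1}+L+2^L$ for $j=1,\dots,L$.

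**Theorem 1.** *$\mathcal Q_{in}\subseteq\mathcal Q$. The set $\mathcal Q_{in}$ is closed and convex. It is unchanged if $V$ is restricted to $L+2^L$ values and each $U_i$ to $N_L$ values.*

*Proof:* See Appendix I.

Remark: The achievability statement is a special case of [9]. The scheme uses $L$ independent codebooks, with no binning, common layer or refinement layer. For the removal of refinement layers, see also [24].

### B. An Outer Bound

The next lemma turns an arbitrary code into a point of $\mathcal Q_{in}$. The input is allowed to deviate from $P^n$ because this is needed for the strong converse. We write $\mathrm{KL}$ for relative entropy.

**Lemma 1.** *Let a code of length $n$ be applied to a sequence $\tilde X^n$ with $\mathrm{KL}(P_{\tilde X^n}\|P^n)\le n\gamma$. Let $M=(M_1,\dots,M_L)$ be the descriptions and $\boldsymbol\Delta=(\Delta_S)$ the expected distortions per letter. Put*

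$$r_i=\frac1nH(M_i),\qquad c=r(\mathcal L)-\frac1nH(M).$$

*Then*

$$0\le c\le r(\mathcal L)+\gamma-R^*\bigl(\boldsymbol\Delta+d_{\max}\sqrt{\gamma/2}\bigr). \tag{2}$$

*Moreover, for every integer $k\ge1$,*

$$\bigl(\mathbf r+\delta,\ \boldsymbol\Delta+d_{\max}\sqrt{\delta/2}\bigr)\in\mathcal Q_{in},\qquad \delta=\gamma+k^{L-1}c+\frac{|\mathcal X|\log(k+1)}k. \tag{3}$$

*Proof:* See Appendix II.

**Theorem 2.** *Let $(\mathbf R,\mathbf D)\in\mathcal Q$ have excess rate $\varepsilon$. Then $\varepsilon\ge0$, and for every $k\ge1$,*

$$\bigl(\mathbf R+\delta_k,\ \mathbf D+d_{\max}\sqrt{\delta_k/2}\bigr)\in\mathcal Q_{in},\qquad \delta_k=k^{L-1}\varepsilon+\frac{|\mathcal X|\log(k+1)}k .$$

*Proof:* Apply Lemma 1 with $\gamma=0$ to a code from Definition 1. By (2),

$$0\le c\le R(\mathcal L)+L\eta-R^*(\mathbf D+\eta),$$

and the right side tends to $\varepsilon$ by (1). The set $\mathcal Q_{in}$ is closed, and increasing a coordinate preserves membership in it. Letting $\eta\downarrow0$ in (3) gives the claim. ∎

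Remark: For small $\varepsilon>0$, the choice $k=\lceil\varepsilon^{-1/L}\rceil$ gives $\delta_k=O(\varepsilon^{1/L}\log(1/\varepsilon))$. This limits what any scheme can gain from a small excess rate.

### C. The Rate-Distortion Region Without Excess Rate

**Theorem 3.** *Suppose $R(\mathcal L)\le R^*(\mathbf D)$.*

1. *$(\mathbf R,\mathbf D)\in\mathcal Q$ if and only if $(\mathbf R,\mathbf D)\in\mathcal Q_{in}$.*
2. *If $(\mathbf R,\mathbf D)\notin\mathcal Q_{in}$, there is a $\gamma>0$ such that every code, of any length $n$, with $\log|\mathcal C_i|\le n(R_i+\gamma)$ for all $i$ satisfies*

$$\Pr\Bigl(\frac1n\sum_{t=1}^nd_S(X(t),\hat X_S(t))\le D_S+\gamma\ \text{ for all }S\Bigr)<e^{-n\gamma}.$$

*Proof:* (1) Sufficiency is Theorem 1. For necessity, Theorem 2 shows that $\varepsilon=0$. Now let $k\to\infty$ in that theorem and use the closedness of $\mathcal Q_{in}$.

(2) Suppose that for every $\gamma>0$ some code violates the assertion. Let $\tilde X^n$ be $X^n$ conditioned on the displayed event. Then $\mathrm{KL}(P_{\tilde X^n}\|P^n)\le n\gamma$, $r_i\le R_i+\gamma$ and $\Delta_S\le D_S+\gamma$. By (2),

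$$0\le c\le R(\mathcal L)+(L+1)\gamma-R^*\bigl(\mathbf D+\gamma+d_{\max}\sqrt{\gamma/2}\bigr).$$

By (1) and the hypothesis, $c\to0$ as $\gamma\downarrow0$. Letting first $\gamma\downarrow0$ and then $k\to\infty$ in (3) gives $(\mathbf R,\mathbf D)\in\mathcal Q_{in}$, a contradiction. ∎

Remark: Conditioning on the event of success is the change-of-measure method of [25], [26].

## V. Binary Case

Let $X$ be binary with $\Pr(X=1)=\alpha\in[1/2,1)$, let $L\ge2$, and use Hamming distortion. Write $D_0$ for the distortion when all descriptions arrive and $D_i$ for the distortion when only description $i$ is *lost*. The other subsets are unconstrained. Assume $0\le D_0<1-\alpha$ and $D_i\ge D_0$. The rate-distortion function at $D_0$ is $h_b(\alpha)-h_b(D_0)$, where $h_b$ is the binary entropy function.

To evaluate $\mathcal Q_{in}$ we need a sharp inequality for Boolean functions.

**Lemma 2.** *Let $U_1,\dots,U_L$ be independent and finite-valued. Let $f,g_1,\dots,g_L$ be $\{0,1\}$-valued functions of them, where $g_i$ does not depend on $U_i$. Put $e_i=\Pr(f\ne g_i)$ and $\beta=\max\{\Pr(f=0),\Pr(f=1)\}$. Then*

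$$\prod_{i=1}^L\Bigl(1+\frac{e_i}\beta\Bigr)\ge\frac1\beta. \tag{4}$$

*Proof:* See Appendix III.

**Theorem 4.** *The distortions $(D_0,D_1,\dots,D_L)$ are achievable with some rates satisfying $R(\mathcal L)=h_b(\alpha)-h_b(D_0)$ if and only if*

$$\prod_{i=1}^L(\alpha+D_i-2D_0)\ \ge\ (1-2D_0)(\alpha-D_0)^{L-1}. \tag{5}$$

*Proof:* Put

$$\beta=\frac{\alpha-D_0}{1-2D_0}\in[1/2,1),\qquad e_i=\frac{D_i-D_0}{1-2D_0}.$$

With this notation, (5) is the same inequality as (4).

For achievability, decrease the $e_i$ until (4) holds with equality. Take independent bits with $\Pr(U_i=1)=\beta/(\beta+e_i)$, so that their product has mean $\beta$. Let

$$X=(U_1\cdots U_L)\oplus Z,$$

where $Z$ is an independent Bernoulli$(D_0)$ variable. Then $\Pr(X=1)=\alpha$ and $I(X;U)=h_b(\alpha)-h_b(D_0)$.

Each decoder outputs the product of the bits it receives. When $U_i$ is missing, this differs from $U_1\cdots U_L$ with probability $e_i$, so the distortion is $D_0+(1-2D_0)e_i$. Any of the rate vectors (7) in Appendix I has sum $I(X;U)$, and Theorem 1 applies.

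For the converse, Theorem 3 provides $(V,U)$ satisfying (i)–(iii). Let $Z=X\oplus f_{\mathcal L}(U,V)$. By (ii) and (iii),

$$H(Z\mid U,V)=H(X\mid U,V)\ge h_b(D_0)\ge H(Z).$$

Hence $Z$ is Bernoulli$(D_0)$ and independent of $(U,V)$. Since $X$ is independent of $V$, it follows that $\Pr(f_{\mathcal L}=1\mid V=v)=\beta$ for every $v$.

Let $e_i(v)=\Pr(f_{\mathcal L}\ne f_{\mathcal L\setminus\{i\}}\mid V=v)$. By (iii) and the independence of $Z$, we have $\mathbb E\,e_i(V)\le e_i$. Lemma 2 gives

$$\sum_i\log\bigl(1+e_i(v)/\beta\bigr)\ge\log(1/\beta)$$

for every $v$. Averaging over $v$ and using the concavity of the logarithm yields (4). ∎

**Corollary 1.** *Let $\ell<L$ divide $L$, and let the $L$ rates be equal with sum $h_b(\alpha)-h_b(D_0)$. Subject to central distortion $D_0$, the smallest distortion that can be guaranteed whenever $\ell$ descriptions are lost is*

$$D_0+(\alpha-D_0)\left[\Bigl(\frac{1-2D_0}{\alpha-D_0}\Bigr)^{\ell/L}-1\right].$$

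*For $\alpha=1/2$ and $D_0=0$ this equals $(2^{\ell/L}-1)/2$.*

*Proof:* For the lower bound, merge the descriptions into $L/\ell$ groups of size $\ell$ and apply Theorem 4.

For achievability, take $\Pr(U_i=1)=\beta^{1/L}$ in the construction above. A product of $L-\ell$ of the bits differs from the full product with probability $\beta^{1-\ell/L}-\beta$. By symmetry, the average of the $L!$ vectors (7) has equal coordinates. ∎

Remark:

1. The product scheme of Section III is therefore optimal.
2. For $L=2$ and $\alpha=1/2$, (5) is the hyperbola of [1], [5], [7], and the product construction extends the one used for two links. Witsenhausen [1] worked under the restriction of error-free reproduction at exactly the source rate, which makes the descriptions exactly independent. As we recall, he also gave a bound for more than two links under that restriction. Theorem 4 does not require it.

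## VI. Gaussian Case

Let $X(t)$ be i.i.d. $\mathcal N(0,K)$ in $\mathbb R^m$ with $K\succ0$. Each $D_S$ is now a positive definite matrix, and the distortion constraint in Definition 1 becomes

$$\frac1n\sum_{t=1}^n\mathbb E\,(X(t)-\hat X_S(t))(X(t)-\hat X_S(t))^{\mathsf T}\preceq D_S+\eta I .$$

In this section we set

$$R^*(\mathbf D)=\min\Bigl\{\tfrac12\log\frac{|K|}{|E|}:\ 0\prec E\preceq K,\ E\preceq D_S\text{ for all }S\Bigr\}.$$

**Theorem 5.** *Suppose $R(\mathcal L)=R^*(\mathbf D)$. Then $(\mathbf R,\mathbf D)$ is achievable if and only if there are matrices $B_A\succeq0$, one for each nonempty $A\subseteq\mathcal L$, such that $E_S=K-\sum_{\emptyset\ne A\subseteq S}B_A$ satisfies*

$$0\prec E_S\preceq D_S,\qquad R(S)\ge\frac12\log\frac{|K|}{|E_S|} \tag{6}$$

*for every nonempty $S$.*

*Proof:* See Appendix IV.

Achievability is thus a convex feasibility problem. For a scalar source only the singletons $A=\{i\}$ are needed.

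**Corollary 2.** *Let $m=1$, $K=\sigma^2$ and $R(\mathcal L)=R^*(\mathbf D)$. Then $(\mathbf R,\mathbf D)$ is achievable if and only if there are $b_1,\dots,b_L\ge0$ with*

$$\sigma^2-D_S\ \le\ \sum_{i\in S}b_i\ \le\ \sigma^2\bigl(1-e^{-2R(S)}\bigr)\quad\text{for every nonempty }S.$$

*Proof:* For sufficiency, take $B_{\{i\}}=b_i$ and all other $B_A=0$.

For necessity, $g(S)=\sum_{\emptyset\ne A\subseteq S}B_A$ is supermodular and $\bar g(S)=\sigma^2(1-e^{-2R(S)})$ is submodular. Both vanish at $\emptyset$, and (6) gives $\sigma^2-D_S\le g(S)\le\bar g(S)$. Frank's sandwich theorem [27] states that an additive set function lies between any such $g$ and $\bar g$. Its values on singletons satisfy $b_i\ge g(\{i\})\ge0$. ∎

## VII. Conclusion

Without excess rate, quantization with one independent codebook per description, combined with time sharing, is optimal for any number of descriptions and any family of decoders. The gains from binning, shared messages and algebraic structure all require positive excess rate.

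The problem with positive excess rate is not solved here. It would be useful to know the best possible dependence on $\varepsilon$ in Theorem 2, and to evaluate the binary region when $\ell$ does not divide $L$.

## Appendix I. Proof of Theorem 1

*Vertices.* Under (i),

$$g(S)=I(X;U_S\mid V)=\sum_{i\in S}H(U_i\mid V)-H(U_S\mid X,V)$$

is nondecreasing and supermodular, with $g(\emptyset)=0$. By Edmonds' theorem [28], the vectors satisfying (ii) are exactly those that dominate a convex combination of the $L!$ vectors

$$R_{\pi(j)}=I\bigl(X;U_{\pi(j)}\mid U_{\pi(1)},\dots,U_{\pi(j-1)},V\bigr),\qquad j=1,\dots,L, \tag{7}$$

where $\pi$ ranges over the permutations of $\mathcal L$.

Let $\mathcal K$ be the set of pairs consisting of a vector (7) and the distortions $\mathbb E\,d_S(X,f_S(U_S))$, taken over all choices with constant $V$. Conditioning on $V$ shows that $\mathcal Q_{in}$ is the sum of $\mathrm{conv}(\mathcal K)$ and the nonnegative orthant.

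*Cardinality bounds.* Fix a point of $\mathcal K$, and relabel so that $\pi$ is the identity. For $j=1,\dots,L$ in turn, vary the distribution of $U_j$ within its support. Keep the other marginals, the channel $P_{X|U}$ and the functions $f_S$ fixed. The following quantities are linear in the distribution of $U_j$:

- the probabilities $\Pr(X=x,U_1=u_1,\dots,U_{j-1}=u_{j-1})$;
- the entropies $H(X\mid U_1,\dots,U_l)$ for $l\ge j$;
- the $2^L-1$ distortions.

They number at most $N_j-1$, and they determine both the law of $X$ and the point of $\mathcal K$. By Carathéodory's theorem they can be preserved by a distribution on at most $N_j$ letters.

It follows that $\mathcal K$ is compact, so $\mathcal Q_{in}$ is closed and convex. Carathéodory's theorem in dimension $L+2^L-1$ gives the bound on $V$.

*Achievability.* By time sharing it suffices to treat a point of $\mathcal K$, again with $\pi$ the identity. Draw codebook $j$ i.i.d. from $P_{U_j}$. For $j=1,\dots,L$, the encoder selects a word of codebook $j$ that is jointly typical with the source and the words already selected.

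By the covering lemma [29, Lemma 3.3], this succeeds with probability tending to one if the rate of codebook $j$ exceeds

$$I(U_j;X,U_1,\dots,U_{j-1})=I(X;U_j\mid U_1,\dots,U_{j-1}).$$

The equality holds because the $U_i$ are independent. Decoder $S$ applies $f_S$ letter by letter. For suitable codebooks, the expected joint type of $(X^n,\hat X_S^n)$ is then arbitrarily close to the law of $(X,f_S(U_S))$, simultaneously for all $S$. ∎

## Appendix II. Proof of Lemma 1

Let $J$ be uniform on $\{1,\dots,n\}$ and independent of $\tilde X^n$, and let $\bar P$ be the law of $\tilde X(J)$. Expanding the relative entropy in the hypothesis gives

$$H(\bar P)+\mathrm{KL}(\bar P\|P)\le\frac1nH(\tilde X^n)+\gamma. \tag{8}$$

Since $H(\tilde X^n)\le nH(\bar P)$, this implies $\mathrm{KL}(\bar P\|P)\le\gamma$.

### A. The dependence among the descriptions

Clearly $c\ge0$. Since $M$ is a function of $\tilde X^n$, (8) gives

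$$\frac1nH(M)=\frac1nH(\tilde X^n)-\frac1nH(\tilde X^n\mid M)\ge I(\tilde X(J);M,J)-\gamma .$$

Generate $X\sim P$ from $\tilde X(J)$ alone by a maximal coupling. By Pinsker's inequality the two differ with probability at most $\sqrt{\gamma/2}$. All the letters $\hat X_S(J)$ are functions of $(M,J)$, so data processing gives

$$I(\tilde X(J);M,J)\ge R^*\bigl(\boldsymbol\Delta+d_{\max}\sqrt{\gamma/2}\bigr).$$

This proves (2).

### B. The array of copies

For a finite family $F$ of random variables, let $C(F)$ be the sum of their entropies minus their joint entropy. Adjoining a variable $Y$ to $F$ increases $C$ by $I(Y;F)$. In particular, $C$ is nonnegative and does not increase on passing to a subfamily. Note that $C(M)=nc$.

We construct an array $G=(M_{i,s})_{i\in\mathcal L,\,s\in\mathbb Z_k}$ with two properties:

- (a) For every $a\in\mathbb Z_k^L$, the selection $M[a]=(M_{1,a_1},\dots,M_{L,a_L})$ has the law of $M$.
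- (b) $C(G)\le k^Lnc$.

Start from the family $(M_1,\dots,M_L)$. For $i=1,\dots,L$ in turn, let $F$ be the current family with $M_i$ removed. Replace $M_i$ by $k$ variables $M_{i,s}$ that are conditionally i.i.d. given $F$, each with law $P_{M_i|F}$.

Each $(F,M_{i,s})$ has the law of $(F,M_i)$, so (a) follows by induction. One step changes $C$ from $C(F)+I(M_i;F)$ to $C(F)+kI(M_i;F)$. It therefore multiplies $C$ by at most $k$, which proves (b).

### C. The auxiliary variables

Let $U_1,\dots,U_L$ be uniform on $\mathbb Z_k$, with $J,G,U_1,\dots,U_L$ mutually independent. Set $V=(J,G)$. Define

$$p_t(x\mid\mathsf m)=\Pr(\tilde X(t)=x\mid M=\mathsf m),$$

and draw $X'$, given $(V,U)$, from $p_J(\cdot\mid M[U])$. By (a),

$$(J,M[U],X')\ \text{ has the law of }\ (J,M,\tilde X(J)). \tag{9}$$

Let $f_S(U_S,V)$ be the $J$th letter of $f_{D,S}\bigl((M_{i,U_i})_{i\in S}\bigr)$. By (9),

$$X'\sim\bar P,\qquad \mathbb E\,d_S(X',f_S(U_S,V))=\Delta_S. \tag{10}$$

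### D. The entropy estimate

We claim that for every $S\subseteq\mathcal L$, including $S=\emptyset$,

$$H(X'\mid V,U_S)\ge\frac1nH(\tilde X^n)-r(S)-k^{L-1}c-\frac{|\mathcal X|\log(k+1)}k. \tag{11}$$

Fix $a\in\mathbb Z_k^L$. For $j=1,\dots,k$, obtain $a^j$ from $a$ by adding $j$ modulo $k$ to each coordinate outside $S$. Given $G$, draw sequences $Y_1^n,\dots,Y_k^n$ independently, with $Y_j^n$ distributed as $P_{\tilde X^n|M}(\cdot\mid M[a^j])$.

Let $F$ now be the family of entries of $G$ that appear in $M[a^1],\dots,M[a^k]$. It contains all $k$ copies of each description outside $S$. By (b),

$$H(F)\ge kn\,r(\mathcal L\setminus S)-k^Lnc .$$

The encoder is deterministic, so $Y_j^n$ determines $M[a^j]$. Given $F$, the $k$ sequences are independent, and by (a) each has conditional entropy

$$H(\tilde X^n\mid M)\ge H(\tilde X^n)-n\,r(\mathcal L).$$

Therefore

$$
\begin{aligned}
H(Y_1^n,\dots,Y_k^n)&=H(F)+kH(\tilde X^n\mid M)\\
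&\ge k\bigl[H(\tilde X^n)-n\,r(S)-k^{L-1}nc\bigr].
\end{aligned}\tag{12}
$$

Let $\tau_{t,a}$ be the empirical distribution of $Y_1(t),\dots,Y_k(t)$. Write $\mathsf H(\tau)$ for the entropy of a distribution $\tau$. There are at most $(k+1)^{|\mathcal X|}$ types, and at most $e^{k\mathsf H(\tau)}$ sequences have type $\tau$. Hence

$$H(Y_1^n,\dots,Y_k^n)\le\sum_{t=1}^n\Bigl[|\mathcal X|\log(k+1)+k\,\mathbb E\,\mathsf H(\tau_{t,a})\Bigr]. \tag{13}$$

On the other hand,

$$\mathbb E[\tau_{t,a}\mid G]=\frac1k\sum_{j=1}^kp_t(\cdot\mid M[a^j]).$$

Averaging this over the coordinates of $a$ outside $S$ gives exactly the law of $X'$ given $J=t$, $G$ and $U_S=a_S$. By the concavity of $\mathsf H$,

$$H(X'\mid V,U_S)\ge\frac1{nk^L}\sum_{t,a}\mathbb E\,\mathsf H(\tau_{t,a}). \tag{14}$$

Inequalities (12)–(14) give (11).

### E. Correction of the source distribution

By (8), (10) and (11), for every $S\subseteq\mathcal L$,

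$$I(X';V,U_S)+\mathrm{KL}(\bar P\|P)\le r(S)+\delta. \tag{15}$$

For $S=\emptyset$ this reads $\mathbb E\,\mathrm{KL}(P_{X'|V}\|P)\le\delta$.

For each value $v$, take a maximal coupling of $P_{X'|V=v}$ with $P$. Use it to generate a variable $X$ from $(X',V)$, conditionally independently of $U$. Then $X\sim P$ is independent of $V$, so (i) holds. Data processing and (15) give, for nonempty $S$,

$$I(X;U_S\mid V)\le I(X';U_S\mid V)\le r(S)+\delta\le\sum_{i\in S}(r_i+\delta).$$

By the Pinsker and Jensen inequalities, $\Pr(X\ne X')\le\sqrt{\delta/2}$. Together with (10), this gives

$$\mathbb E\,d_S(X,f_S(U_S,V))\le\Delta_S+d_{\max}\sqrt{\delta/2}.$$

This proves (3). ∎

## Appendix III. Proof of Lemma 2

We use induction on $L$. For $L=0$ the function $f$ is constant, $\beta=1$, and (4) holds.

Let $L\ge1$. Complementing all the functions if necessary, assume $\mu=\Pr(g_L=1)\ge1/2$. For each value $u$ of $U_L$ with positive probability, put

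$$m_u=\Pr(f=1\mid U_L=u),\quad \beta_u=\max\{m_u,1-m_u\},\quad e_{i,u}=\Pr(f\ne g_i\mid U_L=u),$$

and

$$a_u=\frac{(\mu-m_u)^+}{\mu},\qquad b_u=\frac{(m_u-\mu)^+}{1-\mu},\qquad \theta_u=1-a_u-b_u,$$

where $b_u=0$ if $\mu=1$. These three numbers lie in $[0,1]$, and

$$m_u=\theta_u\mu+b_u,\qquad 1-m_u=\theta_u(1-\mu)+a_u .$$

Since $\mu\ge1/2$, it follows that

$$\beta_u\ge\theta_u\mu,\qquad 1-\beta_u\ge\theta_u(1-\mu). \tag{16}$$

*The first $L-1$ factors.* For $\lambda\ge1$ and $x_i\ge0$, expanding the products shows that

$$\prod_i(1+\lambda x_i)\ge1+\lambda\Bigl(\prod_i(1+x_i)-1\Bigr).$$

When $\theta_u>0$, use this with $\lambda=\beta_u/(\theta_u\mu)$ and $x_i=e_{i,u}/\beta_u$. The induction hypothesis, applied given $U_L=u$, and (16) give

$$\prod_{i<L}\Bigl(1+\frac{e_{i,u}}{\theta_u\mu}\Bigr)\ge1+\frac{1-\beta_u}{\theta_u\mu}\ge\frac1\mu. \tag{17}$$

Let $a,b,\theta$ be the means of $a_u,b_u,\theta_u$ under the law of $U_L$. Then $\Pr(f=1)=\theta\mu+b$. Put

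$$s=\beta-\theta\mu-b\ge0,\qquad \rho=\theta\mu/\beta\in[0,1].$$

The weights $w_u=\Pr(U_L=u)\,\theta_u\mu/\beta$ sum to $\rho$, and

$$\frac{e_i}\beta\ge\sum_{u:\theta_u>0}w_u\frac{e_{i,u}}{\theta_u\mu}.$$

The function $x\mapsto\sum_{i<L}\log(1+x_i)$ is concave, increasing and zero at the origin. Apply Jensen's inequality, placing the remaining weight $1-\rho$ at the origin. By (17),

$$\prod_{i<L}\Bigl(1+\frac{e_i}\beta\Bigr)\ge\mu^{-\rho}. \tag{18}$$

*The last factor.* Since $g_L$ is independent of $U_L$,

$$e_L\ge\mathbb E\,|m_{U_L}-\mu|=a\mu+b(1-\mu).$$

Using $\beta=s+\theta\mu+b$ and $a+b+\theta=1$, we obtain

$$\beta+e_L\ge\mu+2b(1-\mu)+s .$$

Also $1-\rho=(b+s)/\beta\le2(b+s)$. The inequality of arithmetic and geometric means, together with $2(1-\mu)\le1$, now gives

$$\mu^\rho\le\mu+(1-\rho)(1-\mu)\le\mu+2b(1-\mu)+s\le\beta+e_L .$$

Thus $1+e_L/\beta\ge\mu^\rho/\beta$. Multiplying by (18) proves (4). ∎

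## Appendix IV. Proof of Theorem 5

### A. Converse

Take a code with slack $\eta$, and define $r_i$ and $c$ as in Lemma 1. The matrix

$$\bar E=\frac1n\sum_t\mathbb E\,\mathrm{Cov}(X(t)\mid M)$$

satisfies $\bar E\preceq K$ and $\bar E\preceq D_S+\eta I$ for every $S$. The Gaussian maximum-entropy bound and the concavity of $\log\det$ give

$$\frac1nH(M)=\frac1nI(X^n;M)\ge\frac12\log\frac{|K|}{|\bar E|}\ge R^*(\mathbf D+\eta I).$$

The set $\{0\preceq E\preceq K\}$ is compact, so the right side tends to $R^*(\mathbf D)=R(\mathcal L)$ as $\eta\downarrow0$. Hence $c\to0$.

Fix $k\ge2$ and construct $G$, $V=(J,G)$, $U$ and $X'$ as in Appendix II-B and II-C. These steps use only the finiteness of the message sets. By (9), $X'\sim\mathcal N(0,K)$. Define

$$\Sigma_S=\mathbb E\,\mathrm{Cov}(X'\mid V,U_S).$$

Since $f_S$ is a function of $(V,U_S)$, we have $\Sigma_S\preceq D_S+\eta I$ for nonempty $S$.

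For any $S\subseteq\mathcal L$ and $a\in\mathbb Z_k^L$, draw $Y_1^n,\dots,Y_k^n$ as in Appendix II-D. We still have $I(Y_1^n,\dots,Y_k^n;F)=H(F)$ and $h(X^n\mid M)=h(X^n)-H(M)$. Thus (12) becomes

$$\frac1nh(Y_1^n,\dots,Y_k^n)\ge k\Bigl[\frac12\log|2\pi eK|-r(S)-k^{L-1}c\Bigr]. \tag{19}$$

For an upper bound, fix $t$ and apply to $(Y_1(t),\dots,Y_k(t))$ a $k\times k$ orthogonal matrix whose first row is constant. Call the resulting vectors $Z_1,\dots,Z_k$. The transformation preserves differential entropy. Each $Y_j(t)$ is $\mathcal N(0,K)$, so $\mathbb E\,Z_1Z_1^{\mathsf T}\preceq kK$.

The matrix $\sum_{j\ge2}Z_jZ_j^{\mathsf T}$ is the scatter matrix of the $Y_j(t)$ about their average. Hence, for every vector $y$,

$$\sum_{j\ge2}Z_jZ_j^{\mathsf T}\preceq\sum_{j=1}^k(Y_j(t)-y)(Y_j(t)-y)^{\mathsf T}.$$

Choose $y=\mathbb E[X'\mid J=t,G,U_S=a_S]$. When $a$ is uniform, each $a^j$ is uniform and agrees with $a$ on $S$. The expectation of the right side, averaged over $t$ and $a$, is therefore $k\Sigma_S$.

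By subadditivity, the maximum-entropy bound and the concavity of $\log\det$, the average over $a$ of the left side of (19) is at most

$$\frac12\log|2\pi e\,kK|+\frac{k-1}2\log\Bigl|2\pi e\,\frac k{k-1}\Sigma_S\Bigr| .$$

Since $(k-1)\log\frac k{k-1}\le1$, we conclude that

$$\frac{k-1}{2k}\log\frac{|K|}{|\Sigma_S|}\le r(S)+k^{L-1}c+\frac{m(1+\log k)}{2k}\qquad\text{for all }S\subseteq\mathcal L. \tag{20}$$

The $U_i$ are independent given $V$, so we may use Hoeffding's decomposition [30]. The vectors

$$\phi_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}\,\mathbb E[X'\mid V,U_{A'}],\qquad A\subseteq\mathcal L,$$

satisfy $\mathbb E\,\phi_A\phi_{A'}^{\mathsf T}=0$ for $A\ne A'$, and $\mathbb E[X'\mid V,U_S]=\sum_{A\subseteq S}\phi_A$. With $B_A=\mathbb E\,\phi_A\phi_A^{\mathsf T}$, it follows that

$$\Sigma_S=K-\sum_{A\subseteq S}B_A,\qquad 0\preceq B_A\preceq K .$$

Now let $k\to\infty$, and let $\eta\to0$ fast enough that $k^{L-1}c\to0$. Pass to a subsequence along which every $B_A$ converges. In the limit, (20) for $S=\emptyset$ gives $|K-B_\emptyset|\ge|K|$, so $B_\emptyset=0$. The remaining cases of (20), together with $\Sigma_S\preceq D_S+\eta I$, give (6).

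### B. Achievability

For $i\in A\subseteq\mathcal L$, let $\xi_{i,A}$ be independent and uniform on $[0,1)^m$. Put $U_i=(\xi_{i,A})_{A\ni i}$ and

$$W_A=B_A^{1/2}\,\Phi^{-1}\Bigl(\sum_{i\in A}\xi_{i,A}\bmod1\Bigr),\qquad X=\sum_{A\ne\emptyset}W_A+N .$$

Here $\Phi^{-1}$ is the standard normal quantile function applied to each coordinate, and $N\sim\mathcal N(0,E_{\mathcal L})$ is independent of $U$.

The $U_i$ are independent and $X\sim\mathcal N(0,K)$. Given $U_S$, the $W_A$ with $A\subseteq S$ are known. The others remain independent with their original laws. Hence $X$ is conditionally Gaussian with covariance $E_S$, and

$$I(X;U_S)=\frac12\log\frac{|K|}{|E_S|}\le R(S).$$

Let $\bar U_i$ be a finite quantization of $U_i$, and let $\bar X$ be the conditional mean of $X$ given a finite partition of $\mathbb R^m$. The $\bar U_i$ are independent and $I(\bar X;\bar U_S)\le R(S)$. Apply the code of Appendix I to the finite source $\bar X$, with $f_S=\mathbb E[X\mid\bar U_S]$.

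The error $X(t)-\bar X(t)$ is orthogonal to every function of $\bar X^n$. The average error covariance of decoder $S$ therefore approaches

$$\mathbb E\,(X-\bar X)(X-\bar X)^{\mathsf T}+\mathbb E\,(\bar X-f_S)(\bar X-f_S)^{\mathsf T}.$$

Refine the partitions so that they generate the Borel sets. By martingale convergence, $\bar X\to X$ and $f_S\to\mathbb E[X\mid U_S]$ in mean square. The last expression then tends to $E_S\preceq D_S$. ∎

## References

[1] H. S. Witsenhausen, "On source networks with minimal breakdown degradation," *Bell Syst. Tech. J.*, vol. 59, 1980.

[2] J. K. Wolf, A. D. Wyner and J. Ziv, "Source coding for multiple descriptions," *Bell Syst. Tech. J.*, vol. 59, 1980.

[3] L. Ozarow, "On a source-coding problem with two channels and three receivers," *Bell Syst. Tech. J.*, vol. 59, 1980.

[4] A. El Gamal and T. M. Cover, "Achievable rates for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 28, 1982.

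[5] T. Berger and Z. Zhang, "Minimum breakdown degradation in binary source encoding," *IEEE Trans. Inf. Theory*, vol. 29, 1983.

[6] R. Ahlswede, "The rate-distortion region for multiple descriptions without excess rate," *IEEE Trans. Inf. Theory*, vol. 31, 1985.

[7] Z. Zhang and T. Berger, "New results in binary multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 33, 1987.

[8] C. Brolin, J. Chen and Y. Liu, "On the tightness of the Zhang–Berger region for two-description coding," arXiv:2612.16425, 2026.

[9] R. Venkataramani, G. Kramer and V. K. Goyal, "Multiple description coding with many channels," *IEEE Trans. Inf. Theory*, vol. 49, 2003.

[10] R. Puri, S. S. Pradhan and K. Ramchandran, "n-channel symmetric multiple descriptions, Part II: An achievable rate-distortion region," *IEEE Trans. Inf. Theory*, vol. 51, 2005.

[11] C. Tian and J. Chen, "New coding schemes for the symmetric K-description problem," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

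[12] K. Viswanatha, E. Akyol and K. Rose, "Combinatorial message sharing and a new achievable region for multiple descriptions," *IEEE Trans. Inf. Theory*, vol. 62, 2016.

[13] F. Shirani and S. S. Pradhan, "An achievable rate-distortion region for multiple descriptions source coding based on coset codes," arXiv:1602.01911.

[14] H. Wang and P. Viswanath, "Vector Gaussian multiple description with individual and central receivers," *IEEE Trans. Inf. Theory*, vol. 53, 2007.

[15] J. Chen, "Rate region of Gaussian multiple description coding with individual and central distortion constraints," *IEEE Trans. Inf. Theory*, vol. 55, 2009.

[16] Y. Xu, J. Chen and Q. Wang, "The sum rate of vector Gaussian multiple description coding with tree-structured covariance distortion constraints," arXiv:1607.08297.

[17] L. Song, S. Shao and J. Chen, "A lower bound on the sum rate of multiple description coding with symmetric distortion constraints," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

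[18] E. Ahmed and A. B. Wagner, "Erasure multiple descriptions," arXiv:1002.2971.

[19] J. Chen and T. Berger, "Robust distributed source coding," arXiv preprint, 2006; *IEEE Trans. Inf. Theory*, vol. 54, 2008.

[20] Z. Zhang and R. W. Yeung, "On characterization of entropy function via information inequalities," *IEEE Trans. Inf. Theory*, vol. 44, 1998.

[21] E. Wolfe, R. W. Spekkens and T. Fritz, "The inflation technique for causal inference with latent variables," arXiv:1609.00672.

[22] M. Navascués and E. Wolfe, "The inflation technique completely solves the causal compatibility problem," *J. Causal Inference*, vol. 8, 2020.

[23] R. M. Gray and A. D. Wyner, "Source coding for a simple network," *Bell Syst. Tech. J.*, vol. 53, 1974.

[24] J. Wang, J. Chen, L. Zhao, P. Cuff and H. Permuter, "On the role of the refinement layer in multiple description coding and scalable coding," *IEEE Trans. Inf. Theory*, vol. 57, 2011.

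[25] W. Gu and M. Effros, "A strong converse for a collection of network source coding problems," in *Proc. IEEE Int. Symp. Inf. Theory*, 2009.

[26] H. Tyagi and S. Watanabe, "Strong converse using change of measure arguments," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[27] A. Frank, "An algorithm for submodular functions on graphs," *Ann. Discrete Math.*, vol. 16, 1982.

[28] J. Edmonds, "Submodular functions, matroids, and certain polyhedra," in *Combinatorial Structures and Their Applications*. Gordon and Breach, 1970.

[29] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge Univ. Press, 2011.

[30] W. Hoeffding, "A class of statistics with asymptotically normal distribution," *Ann. Math. Statist.*, vol. 19, 1948.
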